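\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof that spherical designs\\ have extensions of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jatoi and Zhuang proved that every spherical $s$-design on $\Sd$ with at most $\kappa s^d$ points, $\kappa\ge1$, extends to a spherical $t$-design by adding any prescribed number $N\ge C_d\kappa t^d$ of points. We give a short proof of this theorem and of the sharp estimate behind it. The translates of one explicit positive polynomial to the points of the design form an exact partition of unity, and the estimate follows by integrating along meridians. No localization theorem, Jackson estimate, dyadic decomposition or counting of points in caps is needed. The same polynomial gives a short proof of the topological step, without gradient flows or Marcinkiewicz--Zygmund inequalities.
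\end{abstract}

\section{Introduction}

Let $\mu$ be the normalized surface measure on $\Sd\subset\mathbb R^{d+1}$, let $\|\cdot\|_p$ be the norm of $L^p(\mu)$, and let $\nabla$ be the spherical gradient. Let $\Pi_t$ be the space of real polynomials of degree at most $t$ restricted to $\Sd$, and let $\Pi_t^0$ be the subspace of those with mean zero. A finite multiset $Y\subset\Sd$ is a \emph{$t$-design} if
\[
  \sum_{y\in Y}P(y)=|Y|\int P\dd\mu\qquad\text{for all }P\in\Pi_t,
\]
or equivalently if the sum vanishes for all $P\in\Pi_t^0$. As in \cite{JZ,ZZ}, point sets are multisets, and $\uplus$ is the multiset union. For any finite multiset $Y$, let $\Lambda(Y,t)$ be the least constant such that
\[
  \Bigl|\sum_{y\in Y}P(y)\Bigr|\le\Lambda(Y,t)\,\|\nabla P\|_1\qquad\text{for all }P\in\Pi_t^0 .
\]
By homogeneity and the symmetry $P\mapsto-P$, this is the quantity $\Lambda(Y,t)$ of \cite{JZ}.

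\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a constant $C_d$ with the following property. Let $1\le s\le t$ be integers, let $\kappa\ge1$, and let $Y\subset\Sd$ be an $s$-design with $M\le\kappa s^d$ points. Then:
\begin{enumerate}
\item[\rm(a)] $\Lambda(Y,t)\le C_d\,\kappa\,t^{d-1}$.
\item[\rm(b)] For every integer $N\ge C_d\,\kappa\,t^d$ there is a multiset $X\subset\Sd$ with $|X|=N$ such that $X\uplus Y$ is a $t$-design.
\end{enumerate}
In particular, $Y$ is contained in a $t$-design with at most $(C_d+2)\kappa t^d$ points.
\end{theorem}

For $d\ge2$ this is the main theorem of Jatoi and Zhuang \cite[Theorem~1.2]{JZ}, with $s=t_1$ and $\kappa=C_M$, including the linear dependence on $\kappa$. It also contains their Theorem~1.1. The hypothesis there is that every cap of radius $r$ holds at most $K(1+rs)^d$ points of $Y$, and taking $r=\pi$ gives $M\le(1+\pi)^dKs^d$.

\subsection*{Previous results}

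A $t$-design has at least $c_dt^d$ points (Delsarte, Goethals and Seidel \cite{DGS}). Bondarenko, Radchenko and Viazovska proved that $t$-designs of every size $N\ge C_dt^d$ exist \cite{BRV13}, and that they can be taken well separated \cite{BRV15}. Zheng and Zhuang \cite{ZZ} introduced nested designs and extended any $s$-design with $O(s^d)$ points to a $t$-design with $O(t^{2d+1})$ points. Their argument shows that
\begin{equation}\label{eq:criterion}
  N\ge C_d\max\{t^d,\ t\,\Lambda(Y,t)\}
\end{equation}
new points suffice to complete any $Y$. Following \cite{BRV13}, it uses equal-area partitions, a regularized gradient flow, the Marcinkiewicz--Zygmund inequalities of \cite{MNW}, and the Brouwer degree.

Jatoi and Zhuang \cite{JZ} reached the optimal order by proving (a) and then invoking this construction. They also showed that the order $t^{d-1}$ in (a) is sharp. Their proof of (a) has five ingredients:
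\begin{enumerate}
\item[(i)] the localization theorem for smoothly filtered kernels \cite{NPW};
\item[(ii)] an $L^1$ Jackson estimate, proved from the invariance of the Liouville measure;
\item[(iii)] a sampling inequality for sets with few points in each cap;
\item[(iv)] a dyadic decomposition in frequency;
\item[(v)] a bound on the number of points of a design in each cap, proved with bump polynomials and a covering argument.
\end{enumerate}

More recently, Xiao and Zhuang \cite{XZ} showed that any $\eta$-separated set extends to a well-separated $t$-design of any size at least $C_d\max\{t^d,\eta^{-d}\}$. Their proof rests on the more elaborate construction of \cite{BRV15} and on Marcinkiewicz--Zygmund inequalities. One could deduce (b) from their theorem after using (v) to split $Y$ into separated sets, but that route does not give (a).

\subsection*{What is new}

The contribution of this paper is the proof.

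Section~\ref{sec:estimate} replaces all of (i)--(v) by one direct computation with the explicit polynomial of Lemma~\ref{lem:weight}. It treats all $d\ge1$ at once, whereas the dyadic argument loses a logarithm for $d=1$, which \cite{JZ} removes by a separate method. A reader who accepts the criterion \eqref{eq:criterion} from \cite{ZZ} can stop at the end of that section.

Section~\ref{sec:completion} gives a short proof of \eqref{eq:criterion} as well, using the same polynomial. Thus we assume no result about spherical designs, not even the theorem of \cite{BRV13}, which is the case $Y=\emptyset$ of Proposition~\ref{prop:completion}. We quote only the following three standard facts. All three are needed only in Section~\ref{sec:completion}, and the proof in \cite{JZ} also depends on all three.
\begin{itemize}
\item \emph{Bernstein's inequality.} A trigonometric polynomial $f$ of degree at most $m$ satisfies $\|f'\|_\infty\le m\|f\|_\infty$.
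\item \emph{Brouwer's theorem.} A continuous self-map of a nonempty compact convex subset of a Euclidean space has a fixed point.
\item \emph{Equal-area partitions} (see \cite[Theorem~2]{GL}). There is $D=D(d)$ such that for every $N\ge1$ the sphere $\Sd$ can be partitioned into $N$ measurable sets of measure $1/N$ and geodesic diameter at most $DN^{-1/d}$.
\end{itemize}

\subsection*{Sources of ideas}

Testing a positive cubature rule against a nonnegative zonal polynomial is a classical device \cite{Reimer}, and polynomials comparable to a power of $1+n\theta$ are known in the theory of weighted polynomial inequalities \cite[Chapter~5]{DX}. Integration along rays is the usual proof of Sobolev's potential estimate. In Section~\ref{sec:completion}, the plan of perturbing the points of an equal-area partition along the gradient of a polynomial is due to \cite{BV,BRV13,BRV15}, and its use with prescribed points is due to \cite{ZZ}. Xu and Xu \cite{XX} also replace the general Marcinkiewicz--Zygmund inequality by Taylor expansions and Hessian bounds, on $\mathbb S^2$. Our fixed-point map is the standard one for the variational inequality of Hartman and Stampacchia \cite{HS}.

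\section{A polynomial weight}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The geodesic distance is denoted by $\dist$.

A \emph{vector polynomial} of degree at most $m$ is a map from $\Sd$ to a Euclidean space whose components lie in $\Pi_m$. If $P\in\Pi_t$ is the restriction of a polynomial $p$ of degree at most $t$, then $\nabla P(x)=\operatorname{grad}p(x)-(x\cdot\operatorname{grad}p(x))\,x$. So $\nabla P$ is a vector polynomial of degree at most $t+1$.

Every vector polynomial $V$ of degree at most $m$, where $m\ge1$, satisfies the Nikolskii inequality
\begin{equation}\label{eq:nik}
  \|V\|_\infty\lesssim m^d\,\|V\|_1 .
\end{equation}
Indeed, $V(x)=\int K(x,z)V(z)\dd\mu(z)$, where $K$ is the reproducing kernel of $\Pi_m$. By rotation invariance $K(x,x)=\dim\Pi_m$ for all $x$, so Cauchy--Schwarz gives $|K(x,z)|\le\dim\Pi_m\lesssim m^d$.

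\begin{lemma}\label{lem:weight}
For every integer $n\ge1$ there is a polynomial $w$ in one variable, of degree at most $n/2$, such that
\begin{equation}\label{eq:w}
  w(\cos\theta)\asymp(1+n\theta)^{-2d}\qquad(0\le\theta\le\pi).
\end{equation}
For $y\in\Sd$, the function $w_y(x)=w(x\cdot y)$ satisfies
\begin{equation}\label{eq:mass}
  \int w_y\dd\mu\asymp\int w_y^2\dd\mu\asymp n^{-d},
\end{equation}
and these two integrals do not depend on $y$.
\end{lemma}

\begin{proof}
Let $m=\lfloor n/(2d)\rfloor+1$, so that $m\asymp n$. Let $T_m$ be the Chebyshev polynomial, put $a=\cosh(1/m)$, and define
\[
  w(u)=\left(\frac{T_m(a)-T_m(u)}{m^2\,(a-u)}\right)^{d}.
\]
This is a polynomial of degree $d(m-1)\le n/2$. At $u=\cos\theta$ the numerator of the fraction is $\cosh1-\cos m\theta\in[\frac12,3]$, and its denominator is
\[
  m^2(a-1)+m^2(1-\cos\theta)\asymp1+m^2\theta^2\asymp(1+n\theta)^2 .
\]
This proves \eqref{eq:w}. The lower bounds in \eqref{eq:mass} come from the cap of radius $1/n$ about $y$. The upper bounds follow from $w_y^2\lesssim w_y$ and $\int_0^\infty(1+n\theta)^{-2d}\theta^{d-1}\dd\theta\lesssim n^{-d}$. The integrals do not depend on $y$ by rotation invariance.
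\end{proof}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:estimate}

Take $w$ from Lemma~\ref{lem:weight} with $n=s$, and let $J_y=w_y^2/\int w_y^2\dd\mu$, a probability density on $\Sd$. For fixed $x$, both $w_y(x)$ and $J_y(x)$ are polynomials in $y$ of degree at most $s$, and both are symmetric in $x$ and $y$. Since $Y$ is an $s$-design,
\begin{equation}\label{eq:unity}
  \sum_{y\in Y}J_y(x)=M,\qquad
  \sum_{y\in Y}w_y(x)=M\int w_x\dd\mu\lesssim\kappa\qquad\text{for all }x\in\Sd .
\end{equation}

We claim that for every $P\in\Pi_t$ and every $y\in\Sd$,
\begin{equation}\label{eq:local}
  \int|P(y)-P(x)|\,J_y(x)\dd\mu(x)\lesssim t^{d-1}\int w_y\,|\nabla P|\dd\mu .
\end{equation}
This proves (a), because for $P\in\Pi_t^0$ it combines with \eqref{eq:unity} to give
\[
  \Bigl|\sum_{y\in Y}P(y)\Bigr|
  =\Bigl|\sum_{y\in Y}\int\bigl(P(y)-P(x)\bigr)J_y(x)\dd\mu(x)\Bigr|
  \lesssim t^{d-1}\int\sum_{y\in Y}w_y\,|\nabla P|\dd\mu
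  \lesssim\kappa\,t^{d-1}\|\nabla P\|_1 .
\]

To prove \eqref{eq:local}, fix $y$ and put $V=w_y\nabla P$, a vector polynomial of degree at most $3t$. For a continuous function $f$, let $A_\theta f$ be the mean of $f(y\cos\theta+e\sin\theta)$ over unit vectors $e\perp y$. In polar coordinates, $\int f\dd\mu=c\int_0^\pi A_\theta f\,\sin^{d-1}\theta\dd\theta$, where $c=c(d)>0$.

Integrating along the meridians that start at $y$ gives $A_r|P(y)-P|\le\int_0^rA_\theta|\nabla P|\dd\theta$. Since $J_y(x)$ depends only on $\dist(x,y)$, Fubini's theorem yields
\[
  \int|P(y)-P|\,J_y\dd\mu\le\int_0^\pi A_\theta|\nabla P|\,\Bigl(\int_{\dist(x,y)\ge\theta}J_y(x)\dd\mu(x)\Bigr)\dd\theta .
\]
Where $\dist(x,y)\ge\theta$, \eqref{eq:w} gives $w_y(x)^2\lesssim w(\cos\theta)\,w_y(x)$. By \eqref{eq:mass}, the inner integral is therefore $\lesssim w(\cos\theta)$. As $w(\cos\theta)A_\theta|\nabla P|=A_\theta|V|$, we obtain
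\[
  \int|P(y)-P|\,J_y\dd\mu\lesssim\int_0^\pi A_\theta|V|\dd\theta .
\]
The set of $\theta\in[0,\pi]$ with $\sin\theta<1/t$ has length at most $\pi/t$, and $(t\sin\theta)^{d-1}\ge1$ on its complement. Hence, by \eqref{eq:nik},
\[
  \int_0^\pi A_\theta|V|\dd\theta
  \le\frac\pi t\,\|V\|_\infty+t^{d-1}\int_0^\pi A_\theta|V|\,\sin^{d-1}\theta\dd\theta
  \lesssim t^{d-1}\|V\|_1 .
\]
This is \eqref{eq:local}, and (a) is proved.\qed

\section{Proof of Theorem~\ref{thm:main}(b)}\label{sec:completion}

By (a) and $\kappa\ge1$ we have $\max\{t^d,t\Lambda(Y,t)\}\lesssim\kappa t^d$. So (b) follows from the criterion \eqref{eq:criterion}, which we now prove directly. The last sentence of Theorem~\ref{thm:main} then follows by taking $N=\lceil C_d\kappa t^d\rceil$.

For $z\in\Sd$ and a unit vector $e\perp z$, write $\partial_eV(z)=\frac{\mathrm d}{\mathrm d\tau}V(z\cos\tau+e\sin\tau)\big|_{\tau=0}$. If $V$ is a vector polynomial of degree at most $m$ and $\xi$ is a constant unit vector, then $\xi\cdot V$ is a trigonometric polynomial of degree at most $m$ on each great circle. Bernstein's inequality therefore gives
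\begin{equation}\label{eq:bern}
  |\partial_eV(z)|\le m\,\|V\|_\infty .
\end{equation}

\begin{lemma}\label{lem:hessian}
There is $B=B(d)\ge1$ such that, for all $t\ge1$ and $P\in\Pi_t$, the function
\[
  H(x)=\max\bigl\{|\partial_e\nabla P(z)|:\ \dist(z,x)\le1/t,\ e\perp z,\ |e|=1\bigr\}
\]
satisfies $\int H\dd\mu\le B\,t\,\|\nabla P\|_1$.
\end{lemma}

\begin{proof}
Take $w$ from Lemma~\ref{lem:weight} with $n=t$. Fix $x$ and put $V=w_x\nabla P$, which has degree at most $3t$. On the cap of radius $1/t$ about $x$, \eqref{eq:w} and \eqref{eq:bern} give $w_x\asymp1$, $|\partial_ew_x|\lesssim t$ and $|\partial_eV|\lesssim t\|V\|_\infty$. The quotient rule for $\nabla P=V/w_x$, followed by \eqref{eq:nik}, gives
\[
  H(x)\lesssim t\,\|V\|_\infty\lesssim t^{d+1}\int w(x\cdot z)\,|\nabla P(z)|\dd\mu(z).
\]
Integrate in $x$ and use \eqref{eq:mass}.
\end{proof}

\begin{proposition}\label{prop:completion}
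Let $t\ge1$, let $Y\subset\Sd$ be any finite multiset, and let $N$ be an integer with
\[
  N\ge\max\bigl\{(8BDt)^d,\ 16Bt\,\Lambda(Y,t)\bigr\}.
\]
Then there are $x_1,\dots,x_N\in\Sd$ such that $\{x_1,\dots,x_N\}\uplus Y$ is a $t$-design.
\end{proposition}

\begin{proof}
Put $\delta=1/(4Bt)$. The hypothesis says that $DN^{-1/d}\le\delta/2$ and $\Lambda(Y,t)\le N\delta/4$. Partition $\Sd$ into sets $R_1,\dots,R_N$ of measure $1/N$ and diameter at most $\delta/2$, and pick $z_i\in R_i$.

\smallskip
\emph{Choice of the points.} Consider the compact convex set
\[
  \mathcal K=\bigl\{v=(v_1,\dots,v_N):\ v_i\in\mathbb R^{d+1},\ v_i\perp z_i,\ |v_i|\le\delta\bigr\}.
\]
For $v\in\mathcal K$ let $x_i(v)=\exp_{z_i}v_i$, the point reached from $z_i$ by travelling a distance $|v_i|$ along the great circle with direction $v_i$. Define $P_v\in\Pi_t^0$ by
\begin{equation}\label{eq:riesz}
  \int P_v\,Q\dd\mu=\sum_{i=1}^NQ(x_i(v))+\sum_{y\in Y}Q(y)\qquad\text{for all }Q\in\Pi_t^0 .
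\end{equation}
Then $P_v$ depends continuously on $v$, and it suffices to find $v$ with $P_v=0$.

Let $\operatorname{pr}(u)=u/\max\{1,|u|/\delta\}$ be the radial projection onto the ball of radius $\delta$. By Brouwer's theorem, the map
\[
  \mathcal K\to\mathcal K,\qquad v\mapsto\Bigl(\operatorname{pr}\bigl(v_i-\nabla P_v(z_i)\bigr)\Bigr)_{i=1}^N ,
\]
has a fixed point $v$. Write $P=P_v$, $x_i=x_i(v)$ and $g_i=\nabla P(z_i)$. If $g_i\ne0$, the equation $v_i=\operatorname{pr}(v_i-g_i)$ forces $|v_i|=\delta$ and $v_i-g_i=\lambda v_i$ for some $\lambda>1$. So, whether or not $g_i=0$,
\begin{equation}\label{eq:descent}
  g_i\cdot v_i=-\delta\,|g_i| .
\end{equation}

\smallskip
\emph{Proof that $P=0$.} Let $H$ be as in Lemma~\ref{lem:hessian}, and let $x\in R_i$. If $u\perp z_i$ and $|u|\le\delta$, the geodesic $\gamma(\tau)=\exp_{z_i}(\tau u)$, $0\le\tau\le1$, stays within distance $3\delta/2\le1/t$ of $x$. Since $\gamma''$ is normal to the sphere, $(P\circ\gamma)''=(\nabla P\circ\gamma)'\cdot\gamma'$, which is at most $|u|^2H(x)$ in absolute value. Taylor's formula gives
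\[
  \bigl|P(\exp_{z_i}u)-P(z_i)-g_i\cdot u\bigr|\le\tfrac12|u|^2H(x).
\]
Apply this once with $u=v_i$, and once with the vector $u$ of length at most $\delta/2$ for which $\exp_{z_i}u=x$. Using \eqref{eq:descent}, and then $|g_i-\nabla P(x)|\le\frac\delta2H(x)$, we get
\[
  P(x_i)-P(x)\le-\tfrac\delta2|g_i|+\tfrac58\delta^2H(x)\le-\tfrac\delta2|\nabla P(x)|+\delta^2H(x).
\]
Integrate over $x\in R_i$ and sum over $i$. Since $P$ has mean zero, Lemma~\ref{lem:hessian} gives
\[
  \frac1N\sum_{i=1}^NP(x_i)\le\Bigl(-\frac\delta2+Bt\delta^2\Bigr)\|\nabla P\|_1=-\frac\delta4\,\|\nabla P\|_1 .
\]
Finally, take $Q=P$ in \eqref{eq:riesz}:
\[
  \|P\|_2^2=\sum_{i=1}^NP(x_i)+\sum_{y\in Y}P(y)\le\Bigl(\Lambda(Y,t)-\frac{N\delta}4\Bigr)\|\nabla P\|_1\le0 .
\]
Hence $P=0$. This proves the proposition and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRV13} A.~Bondarenko, D.~Radchenko and M.~Viazovska, Optimal asymptotic bounds for spherical designs, \emph{Ann. of Math.} 178 (2013), 443--452.

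\bibitem{BRV15} A.~Bondarenko, D.~Radchenko and M.~Viazovska, Well-separated spherical designs, \emph{Constr. Approx.} 41 (2015), 93--112.

\bibitem{BV} A.~Bondarenko and M.~Viazovska, Spherical designs via Brouwer fixed point theorem, \emph{SIAM J. Discrete Math.} 24 (2010), 207--217.

\bibitem{DX} F.~Dai and Y.~Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem{DGS} P.~Delsarte, J.~M.~Goethals and J.~J.~Seidel, Spherical codes and designs, \emph{Geom. Dedicata} 6 (1977), 363--388.

\bibitem{GL} G.~Gigante and P.~Leopardi, Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces, \emph{Discrete Comput. Geom.} 57 (2017), 419--430; arXiv:1510.05236.

\bibitem{HS} P.~Hartman and G.~Stampacchia, On some non-linear elliptic differential-functional equations, \emph{Acta Math.} 115 (1966), 271--310.

\bibitem{JZ} A.~R.~Jatoi and X.~Zhuang, Nested spherical designs of optimal order, arXiv:2611.33856 (2026).

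\bibitem{MNW} H.~N.~Mhaskar, F.~J.~Narcowich and J.~D.~Ward, Spherical Marcinkiewicz--Zygmund inequalities and positive quadrature, \emph{Math. Comp.} 70 (2001), 1113--1130.

\bibitem{NPW} F.~J.~Narcowich, P.~Petrushev and J.~D.~Ward, Localized tight frames on spheres, \emph{SIAM J. Math. Anal.} 38 (2006), 574--594.

\bibitem{Reimer} M.~Reimer, Hyperinterpolation on the sphere at the minimal projection order, \emph{J. Approx. Theory} 104 (2000), 272--286.

\bibitem{XZ} Y.~Xiao and X.~Zhuang, Uniformly well-separated nested spherical designs, arXiv:2612.15877 (2026).

\bibitem{XX} Zhiqiang Xu and Zili Xu, Spherical $t$-designs on $\mathbb S^2$ with $54t^2$ points, arXiv:2609.15016 (2026).

\bibitem{ZZ} R.~Zheng and X.~Zhuang, On the existence and estimates of nested spherical designs, arXiv:2405.10607 (2024).

\end{thebibliography}

\end{document}
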